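\documentclass[aps,preprint,groupedaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{TEMPERATURE LIMITS FOR SELF-GRAVITATING BLACK BODY RADIATION IN A CAVITY OF ANY SHAPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a maximum and a minimum temperature of black body radiation from the full static Einstein equations, without assuming homogeneity or spatial symmetry. In a cavity that is stable in contact with a heat bath, the temperature at any point lying $n$ thermal wavelengths from the wall is between explicit multiples of $n\sqrt{\Lambda}$ and $m_{\rm Pl}/n$. Both limits are optimal up to numerical factors for every $n$. The upper one is false without stability.
\end{abstract}

\maketitle

Sakharov argued in 1966 that thermal radiation cannot be much hotter than $m_{\rm Pl}=G_N^{-1/2}$ \cite{Sakharov} (we set $\hbar=c=k_B=1$). Nowakowski and Arraut later added a lower limit of order $m_\Lambda=\sqrt{\Lambda}$, where $\Lambda$ is the cosmological constant \cite{NA}. Extending an argument of Massa, they require a homogeneous ball of radius $R$ and energy density $\rho$ to have no horizon, $8\pi G_N\rho+\Lambda<3/R^2$, and eliminate $R$ by the condition $RT>1$. A related estimate for many species appears in \cite{BEF}.

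These order of magnitude arguments neglect the inhomogeneity caused by the weight of the radiation, and this changes the conclusion. The exact spherical solutions with $\Lambda=0$ have no horizon, yet their central temperature can be arbitrarily high at any area radius $R$ \cite{SWZ,Pesci,Chavanis}. For these spheres, numerical integration gives $G_N\rho R^2\le0.02718$ at the wall \cite{Pesci}, and shows that an isolated sphere is unstable once the central value of $G_N\rho R^2$ exceeds $0.439$ \cite{Chavanis}. Without symmetry, the theorems on the size of bodies \cite{FG,SY} limit the smallest density in a region, but do not exclude hot spots. We know of no earlier bound on the temperature at every point of a general cavity.

Here we prove such a bound. Let $d(x)$ be the proper distance from a point $x$ to the wall, and let $n(x)=T(x)d(x)$ be this distance in thermal wavelengths. Under hypotheses stated below, we shall obtain
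\begin{equation}\label{intro}
8\pi G_N\,\rho(x)\,d(x)^2\le6\pi^2,\qquad \Lambda\,d(x)^2\le\frac{48\pi^2}{23}.
\end{equation}
The first inequality is the main result. It gives the maximum temperature and follows from thermodynamic stability. The second gives the minimum temperature and needs only equilibrium.

By a cavity we mean a compact connected three-manifold $\Omega$ with smooth nonempty boundary, the wall, carrying a static spacetime metric $-N^2dt^2+g$. Both $g$ and $N>0$ are smooth up to the wall. The shape, the topology and the sources outside $\Omega$ are arbitrary. The cavity is filled with radiation of density $\rho=\sigma T^4>0$ and pressure $\rho/3$, with $\sigma=\pi^2/15$ for photons. Equilibrium means that $NT=T_0$ is constant. We take $\Lambda\ge0$ and write
\[
\mu=8\pi G_N\rho,\qquad U=\ln N,\qquad L=\Delta+\nabla U\cdot\nabla .
\]
Derivatives, distances and integrals refer to $g$. The Einstein equations and the equilibrium condition read
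\begin{equation}\label{field}
{\rm Ric}=\nabla^2U+dU\otimes dU+\Big(\Lambda+\frac{\mu}{3}\Big)g,\qquad
LU=\frac{\Delta N}{N}=\mu-\Lambda,\qquad \nabla\mu=-4\mu\nabla U .
\end{equation}
In particular the scalar curvature of $g$ is $2(\mu+\Lambda)$, which is the Hamiltonian constraint.

We need one standard consequence of (\ref{field}) \cite{Qian}. Let $r$ be the distance from a fixed point, and let a prime denote the derivative along a minimizing geodesic that avoids the wall. The Riccati equation gives $(Lr)'\le-\frac12(\Delta r)^2-U'^2\le-\frac13(Lr)^2$, and therefore
\begin{equation}\label{comp}
Lr\le\frac3r .
\end{equation}
By Calabi's barrier argument \cite{Calabi}, (\ref{comp}) may be used in the maximum principle also where $r$ is not smooth.

We first work out what stability means. The wall is a heat bath with fixed temperature and fixed induced metric, as in York's canonical ensemble \cite{York}. Up to a constant, the free energy of a momentarily static configuration is
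\begin{equation}\label{free}
{\cal F}=-\frac{1}{8\pi G_N}\oint NH-T_0S,\qquad S=\frac43\,\sigma^{1/4}\int\rho^{3/4}.
\end{equation}
Here $H$ is the mean curvature of the wall for the outward normal $\nu$, the function $N$ is fixed on the wall, and $\rho$ is determined from the metric by the constraint. The first term is the Brown--York energy weighted by the lapse \cite{BY}.

As Gibbons did for the entropy of closed universes \cite{Gibbons}, we vary the metric conformally. Put $g_\epsilon=\phi^4g$ and $\phi=1+\epsilon\psi$, with $\psi=0$ on the wall. Then $H_\epsilon=H+4\epsilon\,\partial_\nu\psi$, and the constraint becomes $(\mu_\epsilon+\Lambda)\phi^5=-4\Delta\phi+(\mu+\Lambda)\phi$. With $P=-\Delta-\Lambda$, this gives $\mu_\epsilon\phi^8=\mu+\epsilon\mu_1+\epsilon^2\mu_2+O(\epsilon^3)$, where
\[
\mu_1=4(P\psi+\mu\psi),\qquad \mu_2=12\psi P\psi+(6\mu-10\Lambda)\psi^2 .
\]
The entropy therefore satisfies
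\[
8\pi G_NT_0S_\epsilon=\frac43\int N\mu\Big(\frac{\mu_\epsilon\phi^8}{\mu}\Big)^{3/4}
=\int N\Big[\frac43\mu+\epsilon\mu_1+\epsilon^2\Big(\mu_2-\frac{\mu_1^2}{8\mu}\Big)\Big]+O(\epsilon^3).
\]
By (\ref{field}) we have $\int N\mu_1=-4\oint N\partial_\nu\psi$, so the first variation of ${\cal F}$ vanishes, as it should. What remains is ${\cal F}_\epsilon={\cal F}+\epsilon^2I[\psi]/(4\pi G_N)+O(\epsilon^3)$, with
\begin{equation}\label{second}
I[\psi]=\int N\Big[\frac{(P\psi)^2}{\mu}-4\psi P\psi+(5\Lambda-2\mu)\psi^2\Big].
\end{equation}
We call the cavity \emph{stable} if $I[\psi]\ge0$ for all smooth $\psi$ vanishing on the wall. Every local minimum of the free energy is stable in this sense.

The form (\ref{second}) is of fourth order, but it yields a condition of second order. Define
\begin{equation}\label{eigen}
\kappa=\min_\psi\frac{\int\psi P\psi}{\int\mu\psi^2},\qquad
\lambda=\min_\psi\frac{\int N|\nabla\psi|^2}{\int N\psi^2},
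\end{equation}
where $\psi$ vanishes on the wall. For the moment we assume that
\begin{equation}\label{AB}
\mbox{either}\quad{\rm (a)}\ \ \lambda\ge12\Lambda,\qquad\mbox{or}\quad{\rm (b)}\ \ \mu\ge5\Lambda\ \mbox{everywhere in }\Omega.
\end{equation}
For $\Lambda=0$ this is no restriction. For the observed $\Lambda$, a flat space estimate shows that (a) allows cavities several billion light years in radius, while (b) holds for photons above about $43$ K. Cavities that satisfy neither condition will be treated afterwards.

We claim that a stable cavity obeying (\ref{AB}) has $\kappa>4$. Let $\psi$ be the minimizer for $\kappa$, so that $P\psi=\kappa\mu\psi$. Then
\begin{equation}\label{Ipsi}
I[\psi]=(\kappa^2-4\kappa-2)\int N\mu\psi^2+5\Lambda\int N\psi^2 .
\end{equation}
In case (b), the definition of $\kappa$ gives $\kappa\ge-1/5$, and (\ref{Ipsi}) gives $I[\psi]\le(\kappa^2-4\kappa-1)\int N\mu\psi^2$. This is negative for $-1/5\le\kappa\le4$, so stability forces $\kappa>4$.

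In case (a) we write $\psi=N^{1/2}\chi$. Integrating the last term below by parts, we find
\begin{align*}
\int|\nabla\psi|^2&=\int N\Big[\frac89|\nabla\chi|^2+\Big|\frac13\nabla\chi+\frac12\chi\nabla U\Big|^2+\frac23\chi\nabla\chi\cdot\nabla U\Big]\\
&\ge\int\Big(\frac89\lambda-\frac{\mu-\Lambda}{3}\Big)\psi^2 .
\end{align*}
Hence $\kappa\ge-1/3$. For any $\psi$ vanishing on the wall, integration by parts also gives
\begin{equation}\label{parts}
\int N\psi P\psi=\int N|\nabla\psi|^2-\frac12\int N(\mu+\Lambda)\psi^2 .
\end{equation}
For the minimizer, (\ref{parts}) and (a) imply $(\kappa+\frac12)\int N\mu\psi^2\ge\frac{23}{2}\Lambda\int N\psi^2$. Inserting this in (\ref{Ipsi}) yields
\[
I[\psi]\le\Big[\kappa^2-\frac{82}{23}\Big(\kappa+\frac12\Big)\Big]\int N\mu\psi^2 .
\]
The bracket is convex in $\kappa$ and negative at both $\kappa=-1/3$ and $\kappa=4$. So again $\kappa>4$, and the claim is proved.

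The operator $P-4\mu$ is thus positive definite under Dirichlet conditions, and we can solve
\begin{equation}\label{w}
\Delta w+(4\mu+\Lambda)w=0,\qquad w=1\ \mbox{on the wall}.
\end{equation}
Testing the equation with the negative part of $w$ shows that $w\ge0$, and the strong maximum principle then gives $w>0$. Passing from stability to a positive solution is a device familiar from minimal surfaces \cite{FCS}.

We now show that the existence of $w$ limits the temperature at every point. The Newtonian analogue is the regularity of stable solutions of $-\Delta u=e^u$, classically proved by integral estimates in flat space \cite{CR,Farina}. Here the geometry is itself unknown, so we use instead a maximum principle of the type of Cheng and Yau \cite{CY}. Put
\[
f=\ln w-\frac U2,\qquad a=\nabla f,\qquad b=\nabla U,\qquad X=|a|^2,\qquad Y=|b|^2,\qquad Z=a\cdot b .
\]
From (\ref{field}) and (\ref{w}),
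\begin{equation}\label{Lf}
Lf=-\frac92\mu-\frac\Lambda2-X+\frac Y4 .
\end{equation}
The quantity that we shall estimate is
\begin{equation}\label{Q}
Q=X+\frac Y2+\frac83\mu .
\end{equation}
Write $F=\nabla^2f$, $W=\nabla^2U$ and $A=\Lambda+\mu/3$. By (\ref{field}), Bochner's formula for a function $u$ takes the form
\[
\tfrac12L|\nabla u|^2=|\nabla^2u|^2+\nabla u\cdot\nabla Lu+(b\cdot\nabla u)^2+A|\nabla u|^2 .
\]
Together with $\nabla\mu=-4\mu b$, it gives
\begin{align*}
\tfrac12LX&=|F|^2-2F(a,a)+\tfrac12W(a,b)+18\mu Z+Z^2+AX,\\
\tfrac14LY&=\tfrac12|W|^2-2\mu Y+\tfrac12Y^2+\tfrac12AY,\\
\tfrac43L\mu&=\tfrac{64}{3}\mu Y-\tfrac{16}{3}\mu(\mu-\Lambda),\\
\tfrac12a\cdot\nabla Q&=F(a,a)+\tfrac12W(a,b)-\tfrac{16}{3}\mu Z .
\end{align*}
The sum of the four lines is $\frac12(LQ+a\cdot\nabla Q)$. To remove the second derivatives from it, we apply $|M|^2\ge\frac13({\rm tr}\,M)^2$ to $M=F-\frac12a\otimes a$ and to $M=W+\frac12(a\otimes b+b\otimes a)$. Since ${\rm tr}\,F=Lf-Z$ and ${\rm tr}\,W=\mu-\Lambda-Y$, we obtain
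\begin{align*}
|F|^2-F(a,a)&\ge\tfrac13\big(\tfrac92\mu+\tfrac12\Lambda+\tfrac32X-\tfrac14Y+Z\big)^2-\tfrac14X^2,\\
\tfrac12|W|^2+W(a,b)&\ge\tfrac16(\mu-\Lambda-Y+Z)^2-\tfrac14(XY+Z^2).
\end{align*}
Expanding and collecting terms gives
\begin{align}
\tfrac12(LQ+a\cdot\nabla Q)-\tfrac{3}{16}Q^2\ \ge\ &\tfrac{1}{20}(5Z+2X-Y)^2+\tfrac{1}{320}(6X-13Y)^2+\tfrac{1}{16}Y^2\nonumber\\
&+\mu\big(\tfrac{23}{6}X+16Z+\tfrac{215}{12}Y\big)+\tfrac14\mu^2\nonumber\\
&+\Lambda\big(\tfrac32X+\tfrac34Y+\tfrac{13}{2}\mu+\tfrac14\Lambda\big).\label{squares}
\end{align}
The bracket in the second line is nonnegative, because $Z^2\le XY$ and $16^2<4\cdot\frac{23}{6}\cdot\frac{215}{12}$. All other terms on the right are manifestly nonnegative. Hence
\begin{equation}\label{key}
LQ+a\cdot\nabla Q\ge\frac38Q^2,\qquad |a|^2\le Q .
\end{equation}

Fix an interior point $x$ and a radius $R<d(x)$. Let $r$ be the distance from $x$, and put $k=\pi/(2R)$, $\theta=kr$ and $\zeta=\cos\theta$. On the ball $r\le R$, the function $\zeta^2Q$ has a positive maximum at an interior point. At that point
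\[
\frac{\nabla Q}{Q}=-2\frac{\nabla\zeta}{\zeta},\qquad
\frac{LQ}{Q}\le6\frac{|\nabla\zeta|^2}{\zeta^2}-2\frac{L\zeta}{\zeta}.
\]
By (\ref{comp}) we have $-L\zeta\le k^2(\cos\theta+3\sin\theta/\theta)$. Multiplying (\ref{key}) by $\zeta^2/Q$ therefore gives
\[
\frac38\zeta^2Q\le k^2\Big(4-2\cos2\theta+6\,\frac{\sin2\theta}{2\theta}\Big)+2k\sqrt{\zeta^2Q}.
\]
The bracket is at most $8$, by the inequality $3\sin t\le t(2+\cos t)$ for $t\ge0$. (The function $t-3\sin t/(2+\cos t)$ vanishes at zero and has derivative $(1-\cos t)^2/(2+\cos t)^2$.) Thus $z=\sqrt{\zeta^2Q}/k$ obeys $3z^2-16z-64\le0$, so that $z\le8$. Since $\zeta(x)=1$, we conclude that $Q(x)\le16\pi^2/R^2$. Letting $R\to d(x)$ and using (\ref{Q}), we arrive at
\begin{equation}\label{upper}
8\pi G_N\,\rho(x)\le\frac{6\pi^2}{d(x)^2},\qquad
\frac{|\nabla T(x)|}{T(x)}\le\frac{4\sqrt2\,\pi}{d(x)}
\end{equation}
at every interior point of every stable cavity that satisfies (\ref{AB}).

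Condition (\ref{AB}) can be dropped if the cavity is \emph{stable throughout}, by which we mean that each smooth subregion, regarded as a cavity, is stable. To see this, put $\delta=\min\{d(x),\sqrt{8/(27\Lambda)}\}$. Given $R<\delta/4$, choose a smooth subregion $D$ that contains the ball of radius $R$ about $x$ and lies strictly inside the ball of radius $\delta/4$. We show that $D$ satisfies (a).

Let $q$ be the point at distance $3\delta/4$ from $x$ on a shortest path to the wall, and let $r$ now be the distance from $q$. On $D$ we have $\delta/2<r<\delta$. A path from $q$ to $D$ that touches the wall is longer than $\delta/4+3\delta/4$, so (\ref{comp}) applies on $D$. Consequently the function
\[
h=\int_{\delta/2}^r\frac{\delta^4-s^4}{4s^3}\,ds
\]
satisfies $Lh\le-1$ and $0<h\le9\delta^2/32$ there. Let $\chi>0$ be the first Dirichlet eigenfunction of $D$, with $L\chi=-\lambda(D)\chi$. At the maximum of $\chi/h$ we have $L\chi/\chi\le Lh/h$. Hence $\lambda(D)\ge32/(9\delta^2)\ge12\Lambda$. Applying (\ref{upper}) to $D$ and letting $R\to\delta/4$, we obtain
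\begin{equation}\label{upper2}
8\pi G_N\,\rho(x)\le6\pi^2\max\Big\{\frac{16}{d(x)^2},\ 54\Lambda\Big\}
\end{equation}
in every cavity that is stable throughout, whatever its size.

We turn to the minimum temperature, for which neither stability nor (\ref{AB}) is needed. Arguments of Myers type were applied to fluid bodies and to cosmology in \cite{FG,GKW}. Used directly on (\ref{field}), they give $\Lambda d^2\le3\pi^2$. We improve this by a conformal change, in the manner of Shen and Ye \cite{ShenYe}. In the metric $\tilde g=N^{2/3}g$ the radiation density cancels from the Ricci tensor:
\begin{equation}\label{conf}
\widetilde{\rm Ric}=\frac23\tilde\nabla^2U+\frac{14}{9}\,dU\otimes dU+\frac43\Lambda\,g .
\end{equation}
Take a $\tilde g$-shortest path from $x$ to the wall. Let $\tilde s$ be its arc length and $\tilde e$ its unit tangent for $\tilde g$, and let $s\in[0,\ell]$ be its arc length for $g$, so that $\ell\ge d(x)$. The second variation of length gives
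\[
\int\Big[2\Big(\frac{d\eta}{d\tilde s}\Big)^2-\widetilde{\rm Ric}(\tilde e,\tilde e)\,\eta^2\Big]d\tilde s\ge0
\]
for every $\eta$ vanishing at the two ends. We insert (\ref{conf}), integrate the Hessian term by parts, and substitute $d\tilde s=N^{1/3}ds$ and $\eta=N^{1/6}v$. With a prime for $d/ds$, the result is
\[
\frac43\Lambda\int_0^\ell v^2ds\le\int_0^\ell\Big(2v'^2+2U'vv'-\frac{23}{18}U'^2v^2\Big)ds\le\frac{64}{23}\int_0^\ell v'^2ds .
\]
The choice $v=\sin(\pi s/\ell)$ shows that, in every cavity,
\begin{equation}\label{lower}
\Lambda\,d(x)^2\le\frac{48\pi^2}{23}.
\end{equation}

The two limits can now be combined by putting $d=n/T$ and $\rho=\sigma T^4$ in (\ref{upper}) and (\ref{lower}). \emph{At every interior point of a stable cavity satisfying (\ref{AB}),}
\begin{equation}\label{window}
n\,T_{\rm min}\le T\le\frac{T_{\rm max}}{n},\qquad
T_{\rm min}=\frac1\pi\sqrt{\frac{23}{48}}\;m_\Lambda,\qquad
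T_{\rm max}=\sqrt{\frac{3\pi}{4\sigma}}\;m_{\rm Pl}.
\end{equation}
\emph{In a cavity that is stable throughout, the same holds without (\ref{AB}) if $T_{\rm max}$ is replaced by $34\,T_{\rm max}$.} The second statement follows from (\ref{upper2}) and (\ref{lower}), since $54\cdot48\pi^2/23<34^2$.

For photons, $T_{\rm min}\simeq0.22\,m_\Lambda$ and $T_{\rm max}\simeq1.9\,m_{\rm Pl}$. The condition $n\ge1$ is the local form of $RT>1$, and under it (\ref{window}) gives the range proposed in \cite{NA}, up to numerical factors. Deeper inside the cavity the range narrows from both sides. For the observed $\Lambda$ it closes at $n\sim10^{31}$ and $T=\sqrt{T_{\rm min}T_{\rm max}}\simeq40$ K.

We next show that (\ref{window}) can be improved only by numerical factors. Prescribe $T$ and $n$, put $d=n/T$ and $\mu_c=8\pi G_N\sigma T^4$, and suppose that $\mu_cd^2\le1/3$ and $\Lambda d^2\le1/3$. In units with $d=1$, consider the spherical solution with a regular centre \cite{RS,Boehmer}. Its metric is $g=dr^2/(1-2m/r)+r^2g_{S^2}$, where $r$ is now the area radius, and
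\[
2m'=(\mu+\Lambda)r^2,\qquad
\Big(1-\frac{2m}{r}\Big)U'=\frac{\mu r}{6}-\frac{\Lambda r}{3}+\frac{1}{2r^2}\int_0^r\mu s^2ds,\qquad \mu=\mu_ce^{-4U},
\]
with $m(0)=U(0)=0$. As long as $r\le1$ and $\mu\le2/3$, we have $2m/r\le1/3$ and $-r/6\le U'\le r/3$. Then $-1/12\le U\le1/6$, and so $\mu\le e^{1/3}/3<2/3$. The solution therefore extends to $r=1$ with these bounds.

Comparison with the flat unit ball gives $\lambda\ge\frac23e^{-1/4}\pi^2>4\ge12\Lambda$, for this ball and for all its subregions. For $\psi$ vanishing on the boundary of any such region, put $K=\int N|\nabla\psi|^2$ and $J=\int N\psi^2$, so that $J\le K/4$. Equation (\ref{parts}) gives $\int N\psi P\psi\ge K-J/2\ge7K/8$. Using (\ref{parts}) in (\ref{second}), and then the Cauchy--Schwarz inequality, we find
\[
I[\psi]=\int\frac N\mu(P\psi)^2-4K+7\Lambda J\ \ge\ \frac32\,\frac{(7K/8)^2}{J}-4K\ \ge\ \frac{19}{32}K .
\]
Placing the wall at proper radius $1$, which lies within $r\le1$, we obtain a cavity that is stable throughout and satisfies (a). In terms of the constants in (\ref{window}), it follows that every pair $(T,n)$ with
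\begin{equation}\label{converse}
8\,n\,T_{\rm min}\le T\le\frac{T_{\rm max}}{14\,n}
\end{equation}
occurs at the centre of such a cavity.

Two further examples show what happens when stability is not required. The Einstein static universe has $\mu=\Lambda$ and radius $\sqrt{3/(2\Lambda)}$. Removing a small ball from it gives cavities with $\Lambda d^2$ arbitrarily close to $3\pi^2/2$. As a bound valid in all cavities, $T_{\rm min}$ can therefore be raised at most by the factor $\sqrt{32/23}<1.18$. The maximum temperature, by contrast, disappears. For $\Lambda=0$ the regular spherical solution extends to infinite radius for any central temperature $T$ \cite{RS,Pesci}. Cutting it at proper radius $n/T$ realizes every pair $(T,n)$ without a horizon.

Our inequalities are exact statements about Einstein's equations with a Stefan--Boltzmann fluid. This model is expected to describe real radiation for $n\gg1$, where (\ref{upper}) shows that the fractional change of $T$ over a thermal wavelength is at most $4\sqrt2\,\pi/n$. For $n\sim1$ quantum corrections will matter. Our constant in (\ref{upper}) is larger than the numerical values known for spheres with $\Lambda=0$, and we have not treated cavities that are stable only when thermally isolated. The limiting black hole masses of \cite{NA} follow formally on inserting $T_{\rm min}$ and $T_{\rm max}$ in Hawking's formula, but we do not claim to have proved them.

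In conclusion, for self-gravitating black body radiation in a cavity of arbitrary shape and topology we have shown that
(i) stability, in either of the two forms used in (\ref{window}), limits the temperature at every point to a multiple of $m_{\rm Pl}/n$, whereas the absence of a horizon does not,
(ii) equilibrium alone keeps it above $0.22\,n\,m_\Lambda$, and
(iii) up to the factors in (\ref{converse}), every temperature between these limits occurs in a stable cavity.

\end{document}
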